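# Parameterized Local Search for Vertex Cover: Halving the h-Index Exponent and Matching Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** LS Vertex Cover asks whether a given vertex cover can be made smaller by changing the status of at most $k$ vertices. Komusiewicz and Morawietz solved it in $O(k!\,(h-1)^k n)$ time on graphs of $h$-index $h$ and asked whether the exponent can be lowered to $k/2$. We answer this with an algorithm running in $2^{O(k)}h^{\lfloor (k-1)/2\rfloor}n+O(m)$ time.

When the parameter $\ell$ is the maximum degree, the maximum modular degree, the modular-width, or the splitwidth, we go below $k/2$. We obtain the running time $f(k)\,\ell^{(\kappa+\varepsilon)k/2}n^{O(1)}$, where $\kappa\le\omega/3$ is the exponent per clique vertex of the Clique problem. The coefficient $\kappa$ is optimal, without any hardness assumption. A second algorithm is linear in the input size and, with $\omega\le 9/4$, runs in $f(k)\,\ell^{(3/8+\varepsilon)k+O(1)}n+O(m)$ time. All three algorithms handle the gap version of the problem, and the one with coefficient $\kappa$ also handles vertex weights.

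## 1 Introduction

A local search heuristic improves a feasible solution by small modifications until none of them helps. Allowing larger modifications removes poor local optima, but makes each step more expensive. Parameterized local search studies this cost as a function of the search radius $k$.

For Vertex Cover, the natural modification is a *$k$-swap*, which moves at most $k$ vertices into or out of the cover. Deciding whether some $k$-swap yields a smaller cover is the problem LS Vertex Cover (LS VC). It is W[1]-hard with respect to $k$ [9]. Katzmann and Komusiewicz [12] solved it in $2^k(\Delta-1)^{k/2}k^{O(1)}n$ time on graphs of maximum degree $\Delta$.

Komusiewicz and Morawietz [13] obtained running times of the form $f(k)\,\ell^{O(k)}n^{O(1)}$ for five further parameters $\ell$: the $h$-index $h$, the treewidth $\mathrm{tw}$, the modular-width $\mathrm{mw}$, the maximum modular degree $\Delta_{\rm md}$, and the splitwidth $\mathrm{sw}$. They also treated the gap version GLS VC, which demands an improvement of at least $d$, and the weighted versions LS WVC and GLS WVC. Their upper and lower bounds do not match. They asked for better running times, and specifically for $O(h^{k/2}n)$ time for LS VC.

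**Our Setting.** We study the best possible exponent of $\ell$. The lower bounds in [13] assume that matrix multiplication gives optimal algorithms for Clique. Several assumptions of this kind have recently been refuted [2, 10], and a refutation of this one has been announced as well (see the references in [11]). We therefore compare local search with Clique directly.

Let $\kappa$ be the infimum of the ratios $c/q$ such that $q$-cliques in $M$-vertex graphs can be detected in $O(M^c)$ time. Let $\kappa^{\#}$ be the same quantity for counting. If $\omega$ is the matrix multiplication exponent, then $\kappa\le\kappa^{\#}\le\omega/3$ [16]. Every better bound on $\kappa$ or $\kappa^{\#}$ can be substituted into our theorems.

**Our Results.** Let $s:=\lfloor (k+d)/2\rfloor$ and $\gamma:=\max\{1/2,\kappa^{\#}\}$. Table 1 gives an overview.

| Problem | Parameter | Previous exponent | New exponent | Dependence on $n$ |
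|---|---|---|---|---|
| GLS VC | $h$ | $k$ | $s-1$ | linear |
| GLS VC | $\Delta,\mathrm{mw},\mathrm{sw}$ | $s+O(1)$ | $(\kappa+\varepsilon)s$ | polynomial |
| GLS VC | $\Delta_{\rm md}$ | $k$ | $(\kappa+\varepsilon)s$ | polynomial |
| GLS VC | $\Delta,\Delta_{\rm md},\mathrm{mw},\mathrm{sw}$ | as above | $(\gamma+\varepsilon)s+O(1)$ | linear |
| GLS WVC | $\Delta,\mathrm{mw},\mathrm{sw}$ | $k+O(1)$ | $(\kappa+\varepsilon)k$ | polynomial |
| GLS WVC | $\Delta_{\rm md}$ | none | $(\kappa+\varepsilon)k$ | polynomial |

*Table 1: Exponents of the structural parameter. The previous bounds are from [12, 13], and LS VC is the case $d=1$. The weighted algorithm is randomized if the weights are not polynomially bounded.*

For the $h$-index, we solve GLS VC in $2^{O(k)}h^{s-1}n+O(m)$ time (Theorem 4.1). For LS VC and every fixed $k\ge3$, this is within the bound $O(h^{k/2}n)$ asked for in [13]. As in [7, 13], we treat the vertices of high degree separately. On the remaining vertices we replace branching by the logarithm of a generating function, to which only connected sets contribute. This is the cluster expansion, whose algorithmic use on graphs of bounded degree we take from Patel and Regts [18, 19].

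For the other four parameters, we reduce local search to a sparse constraint problem, and that problem to Clique (Theorem 5.5). The resulting coefficient $\kappa$ is optimal (Proposition 3.2). The linear-time version rests on a new partition lemma for connected graphs (Lemma 4.6). For LS VC, its exponent is $(3/8+\varepsilon)k+O(1)$ with the recent bound $\omega\le9/4$ [17], and below $0.396k+O(1)$ with the older bound $\omega<2.373$ [3]. To our knowledge, these are the first exponents below $k/2$ for any of the four parameters.

Finally, we give evidence that the $h$-index and the treewidth behave differently. For them, a coefficient below $1/2$ would give hyperclique algorithms whose relative saving in the exponent is independent of the uniformity (Theorem 3.3). In the recent hyperclique algorithms [2, 10], the saving depends on the uniformity.

## 2 Preliminaries

**Graph Notation.** The input graph $G$ has $n$ vertices and $m$ edges. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. The $h$-index is the largest $h$ such that $h$ vertices have degree at least $h$. The parameters $\mathrm{mw}$, $\Delta_{\rm md}$, and $\mathrm{sw}$ are defined as in [13] and enter only through Observation 5.2. A parameter smaller than 2 is replaced by 2.

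**Vertex Cover Local Search.** An instance of GLS WVC consists of $G$, weights $w\colon V(G)\to\mathbb N$, a vertex cover $S$, and integers $k,d\ge1$. The question is whether there is a set $W$ of at most $k$ vertices such that the symmetric difference of $S$ and $W$ is a vertex cover of weight at most $w(S)-d$. GLS VC is the case of unit weights and $d\le k$. Setting $d=1$ gives LS WVC and LS VC. For $X\subseteq S$, we write $Y(X):=N(X)\setminus S$.

**Clique Exponents.** In the definitions of $\kappa$ and $\kappa^{\#}$, algorithms are deterministic, $q\ge3$, and $c\ge2$. If the pair $(q,c)$ is achievable for detection, then so is $(jq,jc)$ for every $j\in\mathbb N$, by turning $j$-cliques into vertices [16].

**Model of Computation.** We use a word RAM. Dictionaries are tries built from lazily initialized arrays, so an access with a key of $O(k)$ vertices takes $k^{O(1)}$ time. In particular, adjacency tests take constant time after $O(n+m)$ preprocessing. The letter $f$ denotes a computable function that may change between occurrences. Both $f$ and the constants in $O(1)$ may depend on $\varepsilon$.

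## 3 Basic Observations and Lower Bounds

We first describe a swap by the vertices that leave the cover. The following lemma is implicit in [13]. Call an independent set $X\subseteq S$ *good* if $|X|+|Y(X)|\le k$ and $w(X)-w(Y(X))\ge d$. For unit weights, call it a *witness* if $|X|\le s$ and $|Y(X)|\le|X|-d$.

**Lemma 3.1.** *An instance of GLS WVC is a yes-instance if and only if it has a good set. For GLS VC, every witness is good and every good set contains a witness.*

*Proof.* A swap $W$ yields a vertex cover exactly if $X:=W\cap S$ is independent and $Y(X)\subseteq W$. Dropping the vertices of $W$ outside $X\cup Y(X)$ does no harm. This proves the first claim.

A witness satisfies $|X|+|Y(X)|\le2s-d\le k$, so it is good. A good set $X$ satisfies $|Y(X)|\le\lfloor(k-d)/2\rfloor$, so any $|Y(X)|+d$ of its vertices form a witness. ∎

**Lower Bounds.** The first bound is the reduction of [13], restated in terms of $\kappa$.

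**Proposition 3.2.** *Let $\ell\le n$ be any parameter and $\lambda\ge0$. Suppose that LS VC can be solved in $f(k)\,\ell^{\lambda k/2}n^{O(1)}$ time, or that LS WVC with polynomially bounded weights can be solved in $f(k)\,\ell^{\lambda k}n^{O(1)}$ time. Then $\lambda\ge\kappa$.*

*Proof.* Given an $M$-vertex instance of $q$-Clique, let $S$ induce its complement, with unit weights. For LS VC, add $q-1$ vertices adjacent to all of $S$ and set $k=2q-1$. For LS WVC, add one such vertex of weight $q-1$ and set $k=q+1$.

In both cases, the good sets are the independent $q$-subsets of $S$. Thus $q$-Clique can be solved in $O(M^{\lambda(q+1)+c})$ time, with $c$ independent of $q$. Let $q$ tend to infinity. ∎

The second bound attaches small checking gadgets to a small central set, in the spirit of [8]. A $q$-clique of an $r$-uniform hypergraph is a set of $q$ vertices all of whose $r$-subsets are hyperedges.

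**Theorem 3.3.** *Let $\ell\in\{h,\mathrm{tw}\}$, and suppose that LS VC can be solved in $f(k)\,\ell^{\lambda k/2}n^{O(1)}$ time. Then for every $r\ge2$, every $\varepsilon>0$, and all sufficiently large $q$, a $q$-clique in an $r$-uniform hypergraph on $M$ vertices can be detected in $O(M^{(\lambda+\varepsilon)q})$ time.*

*Proof.* Let $p:=\binom qr$, $a:=qp$, and $b:=\lceil M^{1/p}\rceil$. Name the vertices of the hypergraph by strings of $p$ digits in base $b$. A sequence of $q$ names then has $a$ digit positions. The graph $G$ has three kinds of vertices.

- For each digit position, $S$ contains a clique of $b$ *digit vertices*, one for each value.
- For each $r$-set $J\subseteq\{1,\dots,q\}$ and each bijection $e$ from $J$ to a hyperedge, there is a *gadget*. It is a path $x_e,y_e,x'_e$ with $x_e,x'_e\in S$ and $y_e\notin S$. The vertex $x_e$ is adjacent to all digit vertices that contradict $e$.
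- There is a set $Y^*$ of $a+p-1$ vertices outside $S$, each adjacent to all of $S$.

Set $k:=2a+4p-1$. Given a $q$-clique, swap its $a$ digit vertices, its $p$ gadgets, and $Y^*$. This is an improving $k$-swap.

Conversely, an improving $k$-swap contains $Y^*$. Its remainder has size at most $a+3p$ and improves the cover by at least $a+p$. Suppose that it contains $a'$ digit vertices and $p'$ entire gadgets. A partly swapped gadget gives no improvement, so
$$a'+p'\ge a+p,\qquad a'+3p'\le a+3p,\qquad a'\le a .$$
Hence $a'=a$ and $p'=p$. The swapped digits spell $q$ names, and the $p$ swapped gadgets agree with them. At most one gadget for each $J$ can agree, so the names form a $q$-clique.

Deleting the digit vertices and $Y^*$ leaves only three-vertex paths. Thus $h$ and $\mathrm{tw}$ are at most $ab+k$. For fixed $q$, we have $n=O(M^r)$ and $k/2\le(q+2)p$. The total time is therefore $O(M^{\lambda(q+2)+cr})$, with $c$ independent of $q$. ∎

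## 4 Degree-Related Parameterizations

We begin with the $h$-index. We then develop two algorithms for constraint systems of bounded degree, which Section 5 applies to the other parameters.

### 4.1 Parameterizing Unweighted Gap Local Search by h-Index

**Theorem 4.1.** *GLS VC can be solved in $2^{O(k)}h^{\lfloor(k+d)/2\rfloor-1}n+O(m)$ time.*

The difficulty is that a swap may fall into many components when the high-degree vertices are removed. Guessing the high-degree vertices and then searching for the components pays twice. Instead, we list connected sets first, and then combine them algebraically for each choice of the high-degree vertices that enter the cover.

Let $H$ be the set of vertices of degree greater than $h$, so that $|H|\le h$. We store $Y(\{x\})$ for each $x\in S$. If this set has more than $k$ elements, then $x$ lies in no witness and is not considered further.

Fix an independent set $A\subseteq H\cap S$ with $r:=s-|A|\ge1$. Let $U$ be the set of remaining vertices of $S\setminus H$ that have no neighbor in $A$. For $X\subseteq U$, split $Y(X)\setminus Y(A)$ into its part $Y^{\rm hi}(X)$ inside $H$ and its part $Y^{\rm lo}(X)$ outside $H$.

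We compute in the ring $\mathbb Q[\xi,\zeta]/(\xi^{r+1},\zeta^r)$. For $Q\subseteq U$, define
$$P_Q:=\sum_{X\subseteq Q\text{ independent}}\xi^{|X|}\zeta^{|Y^{\rm lo}(X)|},\qquad \phi(Q):=\sum_{Q'\subseteq Q}(-1)^{|Q\setminus Q'|}\log P_{Q'}.$$
Since $P_Q-1$ is nilpotent, the logarithm is a finite series, and $\exp$ inverts it. Möbius inversion gives
$$\log P_{U'}=\sum_{Q\subseteq U'}\phi(Q)\qquad\text{for all }U'\subseteq U.\tag{1}$$
Call $Q$ a *cluster* if $1\le|Q|\le r$, $|Y^{\rm lo}(Q)|\le r-1$, and $G[Q\cup Y^{\rm lo}(Q)]$ is connected.

**Lemma 4.2.** *If $Q$ is not a cluster, then $\phi(Q)=0$. All clusters can be listed in $2^{O(k)}h^{r-1}n$ time.*

*Proof.* Clearly $\phi(\emptyset)=0$. Expanding $\log P_{Q'}=\sum_{j\ge1}(-1)^{j-1}(P_{Q'}-1)^j/j$ gives one term for each tuple of nonempty independent subsets of $Q'$. The alternating sum in $\phi(Q)$ retains exactly the tuples with union $Q$. Each such term is divisible by $\xi^{|Q|}\zeta^{|Y^{\rm lo}(Q)|}$. Hence $\phi(Q)=0$ if one of the size bounds fails.

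If $G[Q\cup Y^{\rm lo}(Q)]$ is disconnected, then $Q$ splits into nonempty sets $Q_1,Q_2$ with no edges between them and with $Y^{\rm lo}(Q_1)\cap Y^{\rm lo}(Q_2)=\emptyset$. Then
$$\log P_{Q'}=\log P_{Q'\cap Q_1}+\log P_{Q'\cap Q_2}\qquad\text{for all }Q'\subseteq Q.$$
Each summand is unaffected by some element of $Q$, so its alternating sum vanishes.

To list the clusters, start from each $x\in U$ with $Q=\{x\}$, and maintain a queue of the vertices of $Q\cup Y^{\rm lo}(Q)$. Branch into two kinds of steps:

- remove the first vertex from the queue, or
- if $|Q|<r$, add one of its neighbors in $U\setminus Q$ to $Q$, and append the new vertices of $Q\cup Y^{\rm lo}(Q)$ to the queue.

Abandon a branch when $|Y^{\rm lo}(Q)|\ge r$. By connectivity, every cluster is reached.

A branch has at most $2r$ steps of the first kind and at most $r-1$ steps of the second kind. All queued vertices lie outside $H$, so a step of the second kind has at most $h$ options. This gives $2^{O(r)}h^{r-1}$ search nodes for each $x$. Neighbor lists are scanned only at the $2^{O(r)}h^{r-2}$ nodes with $|Q|<r$. A dictionary removes duplicates. ∎

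*Proof of Theorem 4.1.* First, test every subset of $H\cap S$ of size at most $s$ for being a witness. This takes $k^{O(1)}h^s\le k^{O(1)}h^{s-1}n$ time. Then do the following for each $A$ as above.

1. List the clusters. For each cluster $Q$, compute $\phi(Q)$ from its definition and add it to a dictionary entry $\Phi[Y^{\rm hi}(Q)]$. Absent entries are zero.
2. For each $Z\subseteq H\setminus(S\cup Y(A))$ with $|Z|\le r-1$, let $U_Z:=\{x\in U\mid Y^{\rm hi}(\{x\})\subseteq Z\}$. By (1) and Lemma 4.2, we can compute $P_{U_Z}$ as $\exp\sum_{Z'\subseteq Z}\Phi[Z']$.
3. Accept if some $P_{U_Z}$ has a nonzero coefficient at a monomial $\xi^i\zeta^j$ with $|Y(A)|+|Z|+j\le|A|+i-d$.

Suppose that Step 3 accepts. The coefficient counts independent sets $X\subseteq U_Z$ of size $i\le r$ with $|Y^{\rm lo}(X)|=j$. For any such $X$, the set $A\cup X$ is a witness.

Conversely, let $X^*$ be an inclusion-minimal witness and $A:=X^*\cap H$. If $A=X^*$, the initial test succeeds. Otherwise $A$ is not a witness, so $|Y(A)|>|A|-d$. Hence
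$$|Y(X^*)\setminus Y(A)|<|X^*|-|A|\le r.$$
Thus $Z:=Y^{\rm hi}(X^*\setminus A)$ is considered in Step 2, and the monomial of $X^*\setminus A$ is not truncated. All terms of $P_{U_Z}$ are nonnegative, so Step 3 accepts.

All rational numbers that occur have $k^{O(1)}\log n$ bits. For one set $A$, computing $U$ takes $O(kn)$ time, Step 1 takes $2^{O(k)}h^{r-1}n$ time, and Steps 2 and 3 take $2^{O(k)}h^{r-1}$ time. For each $r$, there are at most $h^{s-r}$ sets $A$. Summing over $r$ gives the bound. ∎

### 4.2 Reducing Sparse Constraints to Clique

A *$D$-sparse system* has $t$ variables. Each variable has a domain of at most $n$ values, and each value has an integer weight of absolute value at most $w_{\max}$, where $w_{\max}\ge2$.

Each pair of variables has at most one constraint. It is given by a list of pairs of values in which every value of either variable occurs at most $D$ times. A *positive* constraint allows exactly the listed pairs, and a *negative* constraint forbids exactly these pairs.

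An assignment of some of the variables is *consistent* if it satisfies all constraints among them. A *solution* is a consistent assignment of all variables, and its weight is the sum of the weights of its values. Let $\Gamma$ be the graph on the variables whose edges are the positive constraints. Assigning variables one at a time along edges of $\Gamma$ shows the following.

**Observation 4.3.** *Let $Z$ and $P$ be disjoint sets of variables such that every variable of $P$ has a path to $Z$ in $\Gamma[Z\cup P]$. Then an assignment of $Z$ has at most $D^{|P|}$ consistent extensions to $Z\cup P$, and these can be listed in $t^{O(1)}D^{|P|}$ time.*

To deal with weights, we use the technique of Abboud, Lewi, and Williams [1] together with standard scaling (compare [20]). We include a proof of the form that we need.

**Lemma 4.4.** *Fix $q$ and $c\ge2$ such that $q$-cliques can be detected in $O(M^c)$ time. Consider a $q$-partite graph with $M$ vertices and integer vertex weights of absolute value at most $w_{\max}$. The maximum weight of a $q$-clique can be computed deterministically in $O(w_{\max}^qM^c)$ time, and with bounded error in $M^{c+1}(\log w_{\max})^{O(1)}$ time.*

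*Proof.* For the first bound, try all choices of one weight for each part.

For the second bound, check that a $q$-clique exists and shift the weights to be nonnegative. Let $o_i$ be the optimum for the weights $\lfloor w/2^i\rfloor$. Since $2o_{i+1}\le o_i\le2o_{i+1}+q$, it suffices to perform $O(\log w_{\max})$ tests for a clique of a prescribed weight.

For one test, reduce the weights modulo a random prime $p\le(M\log w_{\max})^{O(1)}$ and try the $q$ possible targets below $qp$. There are at most $M^q$ cliques, and each nonzero difference from the target has $O(\log w_{\max})$ prime divisors. A large enough constant exponent therefore makes the total error probability of all tests at most $1/3$.

Write each reduced weight as a vector $\mathbf a(v)$ of $g$ digits in base $b:=\lceil(qp)^{1/g}\rceil$, where $g$ is a constant. Try all sequences of carries. The condition on a clique $v_1,\dots,v_q$ becomes $\|\sum_i\mathbf a(v_i)-\boldsymbol\tau\|^2=0$ for a known vector $\boldsymbol\tau$.

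The left side is determined by the products $\langle\mathbf a(v_i),\mathbf a(v_j)\rangle$ and $\langle\mathbf a(v_i),\boldsymbol\tau\rangle$, each of which has $O(b^2)$ possible values. For every choice of these values that makes the left side zero, delete the vertices and edges that disagree with the choice, and test for a $q$-clique. The number of calls is $b^{O(q^2)}$, which is $O(M\log w_{\max})$ for sufficiently large $g$. ∎

The next algorithm fixes a constant number of variables so that the others fall into small pieces with few assignments each. The pruning step in its proof is a representative-family argument [15], related to the exchange arguments in [13].

**Proposition 4.5.** *Let $\varepsilon>0$. The maximum weight of a solution of a $D$-sparse system can be computed deterministically in $f(t)\,D^{(\kappa+\varepsilon)t+O(1)}(n\,w_{\max})^{O(1)}$ time. With bounded error, $w_{\max}$ can be replaced by $\log w_{\max}$.*

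*Proof.* Choose $q$ and $c$ as in Lemma 4.4 with $(c+1)/q\le\kappa+\varepsilon/2$. Let $\delta:=\varepsilon/(2c+2)$ and $b:=\lceil\delta t\rceil$.

Take a rooted spanning tree of each component of $\Gamma$. While some vertex has a subtree with more than $b$ vertices, put a lowest such vertex into a set $Z$ and detach its subtree. Then $|Z|\le1/\delta$. Removing $Z$ from the original forest leaves *pieces* of at most $b$ variables. Each piece is adjacent to $Z$ or is an entire component of $\Gamma$.

Try all consistent assignments of $Z$, of which there are at most $n^{1/\delta}$. For each piece $P$, list the assignments that are consistent with that of $Z$. If $P$ is adjacent to $Z$, there are at most $D^{|P|}$ of them. Otherwise there are at most $nD^{|P|-1}$, and we keep only the $t^2D^{|P|}+1$ heaviest ones.

This pruning preserves the optimum. Indeed, consider a solution and a piece $P$ of the second kind. All constraints leaving $P$ are negative, so the values outside $P$ forbid at most $tD$ values for each variable of $P$. By Observation 4.3, each such value occurs in at most $D^{|P|-1}$ listed assignments. Hence at most $t^2D^{|P|}$ listed assignments clash with the rest of the solution. A discarded assignment of $P$ can therefore be replaced by a kept one of at least the same weight. We do this for one piece after another.

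Distribute the pieces greedily into $q$ groups of at most $t/q+b$ variables. For each group, form all consistent combinations of kept assignments. There are at most $(t^2+1)^tD^{t/q+b}$ of them. Use them as the weighted vertices of a $q$-partite graph, and join two vertices from different groups if their union is consistent.

The $q$-cliques of this graph are the surviving solutions, so Lemma 4.4 applies. The exponent of $D$ is at most $(c+1)(t/q+b)\le(\kappa+\varepsilon)t+O(1)$. ∎

### 4.3 Linear Dependence on the Input Size

For a linear running time, we cannot try all values of several distant variables. We fix a connected set $K$ of variables instead, which costs a factor $D$ for each variable after the first. The variables close to $K$ go to a clique algorithm, and the far ones are summarized in tables.

The following lemma shows that the far variables can pay for $K$. Its proof combines ball growing [4] with a procedure that shrinks the center of the ball.

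**Lemma 4.6.** *For every $\delta>0$, there is a constant $\rho$ such that the vertex set of every connected graph $\Gamma$ on $t$ vertices has a partition into sets $K,R,F$ with the following properties.*

1. *$K$ is nonempty and $\Gamma[K]$ is connected.*
2. *Every vertex of $R$ has distance at most $\rho$ from $K$.*
3. *$N(F)\subseteq K$ and $|N(F)|\le\delta t$.*
4. *$|F|\le t/2$ and $|K|\le|F|+4\delta t+6$.*

*Proof.* Let $b:=\lceil\delta t\rceil$ and $\rho_0:=0$. Choose integers $\rho_1<\rho_2<\cdots$, depending only on $\delta$, such that $\sum_{\rho_j<i\le\rho_{j+1}}1/i\ge1/\delta$ for all $j$.

We construct nonempty connected sets $K_j$ of size $\lceil t/2\rceil-jb$ such that at least $t/2$ vertices are within distance $\rho_j$ of $K_j$. Any connected set of size $\lceil t/2\rceil$ serves as $K_0$.

Given $K_j$, let $L_i$ be the set of vertices at distance exactly $i$ from $K_j$. These sets are disjoint, so some $i$ with $\rho_j<i\le\rho_{j+1}$ satisfies $i\,|L_i|\le\delta t$. Let $F$ be the set of vertices at distance more than $i$ from $K_j$. Then $|F|\le t/2$ and $N(F)\subseteq L_i$.

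*Case 1: $|K_j|\le|F|+3b+3$.* Obtain $K$ from $K_j$ by adding a shortest path from each vertex of $L_i$ to $K_j$. This adds at most $\delta t$ vertices, none of them in $F$. Let $R$ consist of all other vertices. The four properties hold for every $\rho\ge\rho_{j+1}$, and we stop.

*Case 2: $|K_j|>|F|+3b+3$.* Let $E:=L_1\cup\dots\cup L_i$. Then
$$|E|=t-|F|-|K_j|>t-2|K_j|+3b.$$
Split a spanning tree of $\Gamma[K_j]$ at a centroid into two subtrees that cover $K_j$ and have at most $2|K_j|/3+1\le|K_j|-b$ vertices each. At least half of $E$ is within distance $i$ of one of these subtrees. Extend this subtree inside $K_j$ to a connected set $K_{j+1}$ of size $|K_j|-b$. The number of vertices within distance $\rho_{j+1}$ of $K_{j+1}$ is at least
$$|K_j|-b+|E|/2>t/2,$$
as required.

The sets $K_j$ are nonempty, so Case 1 occurs for some $j\le1/(2\delta)$. Hence $\rho:=\rho_{\lfloor1/(2\delta)\rfloor+1}$ suffices. ∎

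**Proposition 4.7.** *Let $\varepsilon>0$. The solutions of a $D$-sparse system can be counted in $f(t)\,D^{(\gamma+\varepsilon)t+O(1)}n$ time.*

*Proof.* As is usual in subgraph counting [5, 19], we first reduce to connected patterns. The indicator of a negative constraint is one minus the indicator of the positive constraint with the same list. Expanding the product of all indicators gives a signed sum over at most $2^{t^2}$ systems with positive constraints only. For each of them, the count is the product of the counts for the components of $\Gamma$. We may thus assume that $\Gamma$ is connected and that there are no negative constraints.

Let $\delta:=\varepsilon/5$, and find a partition $K,R,F$ as in Lemma 4.6 by exhaustive search. Fix $q$ and $c\ge2$ with $c/q\le\gamma+\delta$ such that $q$-cliques can be counted in $O(M^c)$ time.

*The far variables.* For each component $C$ of $\Gamma[F]$, the set $C\cup N(C)$ is connected and has at most $t/2+\delta t$ variables. List its consistent assignments, and record in a dictionary how many of them extend each assignment of $N(C)\subseteq K$. This takes $f(t)D^{t/2+\delta t}n$ time.

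*The close variables.* There are no edges between $R$ and $F$. Hence breadth-first search from $K$ arranges $R$ in a forest of depth at most $\rho$ whose roots are adjacent to $K$. Cut a preorder of this forest into $q$ intervals of length at most $\lceil|R|/q\rceil$. To each interval, add the ancestors of its first vertex. The resulting sets $R_1,\dots,R_q$ cover $R$, are closed under taking ancestors, and have size at most $|R|/q+\rho+1$.

Now consider each of the at most $nD^{|K|}$ consistent assignments of $K$. By Observation 4.3, it has at most $D^{|R_i|}$ consistent extensions to $K\cup R_i$. Use these as the $i$th part of a $q$-partite graph. Join two extensions from different parts if they agree on shared variables and their union is consistent.

The $q$-cliques of this graph correspond bijectively to the consistent extensions to $K\cup R$. Count them, and multiply by the dictionary entries of all components $C$. The sum of these products over the assignments of $K$ is the number of solutions.

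In this second phase, the exponent of $D$ is at most $|K|+(\gamma+\delta)|R|+O(1)$. Since $1/2\le\gamma\le1$, Property 4 gives
$$|K|+\gamma|R|=\gamma t+(1-\gamma)|K|-\gamma|F|\le\gamma t+(1-\gamma)(|K|-|F|)\le\gamma t+4\delta t+6.$$
Both phases are thus within the claimed bound. ∎

## 5 Using Modular and Split Decompositions

We treat the remaining four parameters together by dynamic programming on one type of decomposition.

### 5.1 Border Decompositions

The following definition is the nice split decomposition of [13] without the requirement of primality.

**Definition 5.1.** A *border decomposition* of $G$ is a rooted tree with $O(n)$ nodes whose leaves are the vertices of $G$. Let $V_x$ be the set of leaves below a node $x$. Each inner node $x$ carries a graph $\beta(x)$ on its children, and some of its children are declared *exposed*.

The *border* of a leaf $v$ is $B_v:=\{v\}$. The border $B_x$ of an inner node is the union of the borders of its exposed children. For distinct children $y,z$ of $x$, we require the following. If $y$ and $z$ are adjacent in $\beta(x)$, then the edges of $G$ between $V_y$ and $V_z$ are exactly all pairs in $B_y\times B_z$. Otherwise there are no such edges.

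The *degree* of the decomposition is the largest vertex degree in any $\beta(x)$.

**Observation 5.2.** *For each $\ell\in\{\Delta,\Delta_{\rm md},\mathrm{mw},\mathrm{sw}\}$, a border decomposition of degree at most $\ell$ can be computed in $O(n+m)$ time.*

*Proof.* For $\Delta$, use a single inner node $x$ with $\beta(x)=G$.

A modular decomposition is a border decomposition in which every child is exposed. One of minimum width with prime quotient graphs can be computed in linear time [14]. Its degree is $\Delta_{\rm md}\le\mathrm{mw}$ [13].

Finally, a split decomposition of minimum width can be computed in linear time [6]. Root it and make every original vertex a leaf. Let $\beta(x)$ be the graph at $x$ without the marker vertex leading to the parent, and expose the neighbors of that marker. ∎

### 5.2 A Dynamic Programming Algorithm

At each node we solve the following *selection problem*. There are *items* with profits and *resources* with costs. Each item and each resource has a size in $\{1,\dots,k\}$. Each item *needs* at most $k$ resources, and some pairs of items *conflict*.

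A *selection* is a conflict-free set of items. Its size is the total size of its items and of the resources they need. Its value is the profit of its items minus the cost of these resources. In both quantities, each resource is counted once. Given $t,j\le k$, we seek the maximum value of a selection with at most $t$ items and size at most $j$.

**Lemma 5.3.** *Suppose that each item conflicts or shares a resource with fewer than $D$ other items. Then the selection problem reduces to computing the maximum solution weight in $f(k)$ many $D$-sparse systems. Each has at most $t$ variables, and its domains are sets of items.*

*Proof.* Order the resources needed by each item as a list. The *type* of a sequence $u_1,\dots,u_{t'}$ of distinct items records the item sizes, the list lengths, the sizes of all list entries, and which entries of different lists are equal. There are $f(k)$ types, and the type determines the total size.

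For each type with $1\le t'\le t$ and total size at most $j$, build a system on $t'$ variables. The domain of variable $i$ consists of the items with the sizes and list length prescribed for $u_i$. For two variables $i,i'$, there are two cases.

- If the type prescribes a common resource, use a positive constraint. It lists the pairs of distinct, nonconflicting items whose lists have exactly the prescribed equalities.
- Otherwise, use a negative constraint. It lists the pairs of items that are equal, conflict, or share a resource.

The weight of an item at variable $i$ is its profit minus the costs of those list entries that, according to the type, occur in no earlier list. The system is $D$-sparse. Its solutions are the conflict-free sequences of the given type, and their weights equal their values. The empty selection contributes the value 0. ∎

**Tables.** We use three modes $\mu\in\{+,\circ,-\}$, adapted from the splitwidth algorithm of [13]. A *$\mu$-set at $x$* is an independent set $X\subseteq S\cap V_x$ that avoids $B_x$ unless $\mu=+$. Its *charged set* is
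$$C^\mu_x(X):=\begin{cases}Y(X)\cap V_x&\text{if }\mu\in\{+,\circ\},\\ (Y(X)\cap V_x)\setminus B_x&\text{if }\mu=-.\end{cases}$$
Its *size* is $|X|+|C_x^\mu(X)|$, and its *value* is $w(X)-w(C^\mu_x(X))$.

Let $t:=s$ for GLS VC and $t:=k$ for GLS WVC. For $0\le j\le k$, we compute numbers $T_x^\mu[j]$ with two properties.

- **(A)** Some $\mu$-set at $x$ of size at most $j$ has value at least $T_x^\mu[j]$.
- **(B)** Every $\mu$-set at $x$ of size at most $j$ with at most $t$ vertices has value at most $T_x^\mu[j]$.

By Lemma 3.1, the input is a yes-instance exactly if $T^+_x[k]\ge d$ at the root $x$. At a leaf $v$, set $T_v^+[j]:=w(v)$ if $v\in S$ and $j\ge1$, and set all other entries to 0.

**Inner Nodes.** For an inner node $x$ and a mode $\mu$, define a selection problem as follows.

- Each child $y$ with $B_y\setminus S\ne\emptyset$ has the resource $B_y\setminus S$, unless $\mu=-$ and $y$ is exposed. The size of a resource is its cardinality, and its cost is its weight.
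- For each child $y$, mode $\nu$, and $i\in\{1,\dots,k\}$, there is a *$\nu$-item at $y$* of size $i$ and profit $T_y^\nu[i]$. If $\mu\ne+$, the $+$-items at exposed children are omitted.
- A $+$-item at $y$ needs the resources of all neighbors of $y$ in $\beta(x)$. A $-$-item at $y$ needs the resource of $y$, if there is one. A $\circ$-item needs nothing.
- Two items conflict if they are at the same child, or if they are $+$-items at adjacent children.

Discard the items whose resources have total size more than $k$, and then the resources that no item needs. Let $T_x^\mu[j]$ be the optimum for $t$ and $j$.

**Lemma 5.4.** *If (A) and (B) hold at the children of $x$, then they hold at $x$.*

*Proof.* Consider a selection. For each of its items, say a $\nu$-item at $y$, take any $\nu$-set $X_y$ at $y$. Let $X$ be the union of these sets. An edge between two of them joins border vertices, and so it would require $+$-items at adjacent children. Thus $X$ is independent. By the omission rule, $X$ is a $\mu$-set at $x$. We claim:

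$(*)$ *The charged sets of the $X_y$ and the needed resources together cover $C_x^\mu(X)$.*

Let $v\in C_x^\mu(X)\cap V_z$ have a neighbor in $X_y$. If $v\in B_z$, then $z$ has a resource and it contains $v$, because otherwise $v$ would not be charged at $x$. If $y\ne z$, then $v\in B_z$ and the item at $y$ is a $+$-item, which needs this resource. If $y=z$, then either $v$ is in the charged set of $X_y$, or $v\in B_z$ and the item is a $-$-item, which needs this resource. This proves $(*)$.

For (A), take an optimal selection and choose the sets $X_y$ by (A) at the children. Weights are nonnegative, so $(*)$ shows that $X$ has at most the size and at least the value of the selection.

For (B), let $X$ be a $\mu$-set of size at most $j$ with $|X|\le t$, and put $X_y:=X\cap V_y$. Give each child $y$ with $X_y\ne\emptyset$ a mode $\nu$:

- $\nu=+$ if $X_y$ meets $B_y$;
- otherwise $\nu=-$ if $X$ meets the border of a neighbor of $y$, or if $\mu=-$ and $y$ is exposed;
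- otherwise $\nu=\circ$.

Choose the $\nu$-item at $y$ whose size is the size of the $\nu$-set $X_y$. These are at most $t$ items. None is omitted because $X$ is a $\mu$-set, and they are conflict-free because $X$ is independent.

If the resource of a child $z$ is needed, then $X$ meets the border of a neighbor of $z$. Consequently, this resource is contained in $C_x^\mu(X)$. Moreover, an item chosen at $z$ is then a $-$-item, whose charged set is disjoint from the resource. The charged sets of the $X_y$ are also contained in $C_x^\mu(X)$, since exposed children receive the mode $-$ when $\mu=-$.

Together with $(*)$, this shows that the charged sets and the needed resources partition $C_x^\mu(X)$. Hence none of the chosen items was discarded, and the selection has the same size as $X$. By (B) at the children, its value is at least that of $X$. ∎

**Theorem 5.5.** *Let $\varepsilon>0$ and $\ell\in\{\Delta,\Delta_{\rm md},\mathrm{mw},\mathrm{sw}\}$, and let $s=\lfloor(k+d)/2\rfloor$.*

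1. *GLS VC can be solved in $f(k)\,\ell^{(\kappa+\varepsilon)s}n^{O(1)}$ time.*
2. *GLS VC can be solved in $f(k)\,\ell^{(\gamma+\varepsilon)s+O(1)}n+O(m)$ time.*
3. *GLS WVC with polynomially bounded weights can be solved in $f(k)\,\ell^{(\kappa+\varepsilon)k}n^{O(1)}$ time. For weights up to an arbitrary $w_{\max}\ge2$, it can be solved with bounded error in $f(k)\,\ell^{(\kappa+\varepsilon)k}(n\log w_{\max})^{O(1)}$ time.*

*Proof.* Compute a border decomposition of degree at most $\ell$. Compute the cardinalities and weights of the sets $B_y\setminus S$ bottom-up. Then fill the tables, which is correct by Lemma 5.4.

A node with $n_x$ children has at most $3kn_x$ items. Each item conflicts with $O(k\ell)$ items. It needs at most $k$ resources, each of which is needed by $O(k\ell)$ items. Thus Lemma 5.3 applies with $D=O(k^2\ell)$, and its systems can be built in $f(k)\,\ell^{O(1)}n_x$ time. Their weights have absolute value at most $k$ times the largest vertex weight.

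Statements 1 and 3 now follow from Proposition 4.5 and $\ell\le n$. In the randomized case, we repeat each call often enough that all calls are correct with probability at least $2/3$.

For Statement 2, all weights in the systems lie between $-k$ and $k$. Try every way of prescribing the weight of each variable, restrict the domains accordingly, and test for a solution with Proposition 4.7. This takes $f(k)\,\ell^{(\gamma+\varepsilon)s+O(1)}n_x$ time at node $x$. The numbers $n_x$ sum to $O(n)$. ∎

Combining Theorem 5.5 with Proposition 3.2 determines the optimal coefficients.

**Corollary 5.6.** *Let $\ell\in\{\Delta,\Delta_{\rm md},\mathrm{mw},\mathrm{sw}\}$. The infimum of all $\lambda$ such that LS VC can be solved in $f(k)\,\ell^{\lambda k}n^{O(1)}$ time is $\kappa/2$. For LS WVC and GLS WVC with polynomially bounded weights, the infimum is $\kappa$.*

## 6 Conclusion

We showed that the exponent $k/2$ is achievable for the $h$-index. For the maximum degree and the three parameters based on modular and split decompositions, the optimal coefficient of $k$ is determined by Clique alone.

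Several questions remain. First, we did not improve the upper bounds of [13] for treewidth, or for the $h$-index in the weighted problems. Second, we do not know whether the coefficient $\kappa$ can be reached with a linear dependence on $n$, or whether Proposition 4.7 extends to arbitrary weights. Finally, Theorem 5.5 hides large constants and improves on earlier algorithms only for large $k$. Theorem 4.1 uses no fast matrix multiplication and lowers the exponent already for $k=3$, so it is the natural candidate for an implementation.
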